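\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\U{U_q(\mathfrak{g})}
\def\Ud{\dot U}
\def\HH{\mathsf{H}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\title{Extensions of Finite-Dimensional Modules for a Quantum Affine Algebra and its Borel Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

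\begin{document}
\maketitle

\begin{abstract}
We prove that restriction embeds the bounded derived category of finite-dimensional modules for a quantum affine algebra fully faithfully into the derived category of all weight modules for its Borel subalgebra. This holds in every affine type, in every characteristic and for every nonzero $q$. In characteristic $0$, with $q$ not a root of unity, we deduce that all extension groups between two finite-dimensional modules are computed by one finite complex indexed by the affine Weyl group. We also determine the Euler form, which has rank one.
\end{abstract}

\section{Introduction}

The finite-dimensional modules for a quantum affine algebra $\U$ form a tensor category that is far from semisimple. Its irreducible objects are described by Drinfeld polynomials, and its blocks have been determined (\cite{CM}, \cite{EM}). Much less is known about its extension groups. Self-extensions of degree one were studied in \cite{CMY}, certain quotient algebras were shown to have finite global dimension in \cite{Cui} and \cite{Nak}, and certain subcategories in simply-laced type were treated geometrically in \cite{Fuj}. In this paper we study the extension groups of every degree, between arbitrary finite-dimensional modules, by means of the Borel subalgebra $\U^{\ge 0}$.

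Our starting point is a theorem of Bowman \cite{Bow}, due to Benkart and Terwilliger \cite{BT} in the case of $\widehat{\mathfrak{sl}}_2$ (see also \cite{HJ}). In characteristic $0$, with $q$ not a root of unity, it says that restriction matches the finite-dimensional irreducible modules of a given type for $\U$ with those for $\U^{\ge 0}$. We show that the Borel subalgebra also controls the homological algebra of these modules. For finite-dimensional modules $V$ and $V'$ we prove the following.
\begin{enumerate}
\item The groups $\Ext^k(V,V')$ are the same whether they are taken among finite-dimensional modules for the quantum affine algebra or among all weight modules, of any dimension, for the Borel subalgebra (Theorem \ref{thm:main}). Here $q$ may be a root of unity and the characteristic may be positive.

\item Under Bowman's hypotheses, these groups are the cohomology of a finite complex built from weight spaces of $\Hom(V,V')$. Their dimensions add up to at most $\dim V\dim V'$ (Theorem \ref{thm:complex}).

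\item Their Euler characteristic is $\kappa(V)\kappa(V')$, where $\kappa$ is an explicit ring homomorphism from the Grothendieck ring to $\Z$ (Theorem \ref{thm:euler}).
\end{enumerate}
In Theorem \ref{thm:borel} we express in the same terms all extension groups between finite-dimensional irreducible $\U^{\ge 0}$-modules of arbitrary types. The complex in (2) reduces each individual group to finite linear algebra. We do not obtain a general closed formula for its dimension in terms of Drinfeld polynomials.

The model for (1) is the theorem of Cline, Parshall, Scott and van der Kallen \cite{CPSK} that a reductive group and its Borel subgroup have the same cohomology. The models for (2) and (3) are the results of Garland and Lepowsky \cite{GL}, Kostant \cite{Kos} and Teleman \cite{Tel} on current Lie algebras in characteristic $0$. For extensions of low degree over such Lie algebras, see \cite{BDMN} and \cite{Kod}.

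The proof of (1) rests on two tools. The first is Kashiwara's string property of Demazure crystals \cite{K93}. Canonical bases were used in a similar way to prove Kempf vanishing in finite type (\cite{RH}, \cite{Woo}), and Demazure functors were applied to Weyl modules of current algebras in \cite{Kato}. The second is the cell filtration of Beck and Nakajima \cite{BN}. From these we show that Weyl modules are acyclic for the Borel subalgebra; compare \cite{CI} for current algebras. We then cover each finite-dimensional module by a \emph{finite-dimensional} acyclic one. These covers take the place of projective modules.

\section{The quantum affine algebra and its Borel subalgebra}

Let $\F$ be an algebraically closed field and let $q\in\F^\times$. We speak of the \emph{generic case} when $\F$ has characteristic $0$ and $q$ is not a root of unity.

\begin{definition}
Let $A=(A_{ij})_{i,j\in I}$ be a generalized Cartan matrix of affine type and order $n$, and let $s_i$ be the coprime positive integers with $s_iA_{ij}=s_jA_{ji}$. Put $q_i=q^{s_i}$. Let $Q=\bigoplus_i\Z\alpha_i$ be the root lattice and $\delta\in Q$ the null root. We choose the node $0\in I$ as in \cite{BN}, so that $\alpha_0$ has coefficient $1$ in $\delta$. The remaining nodes define a finite-dimensional simple Lie algebra $\mathfrak g_0$.

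A \emph{weight} is an element $\lambda$ of $P=\Z^I$, and its coordinates are written $\la\lambda,h_i\ra$. We use the same symbol for an element of $Q$ and its image in $P$, where $\la\alpha_j,h_i\ra=A_{ij}$. Let $W$ be the Weyl group, with simple reflections $r_i$ and length function $\ell$. Let $\rho=(1,\dots,1)\in P$. We also regard $\rho-w\rho$ as an element of $Q$ in the usual way.
\end{definition}

We recall some facts about $W$. The \emph{level} of a weight is its value on the canonical central element, which is a positive combination of the $h_i$. An orbit of nonzero level is infinite, and an orbit of positive level contains exactly one dominant weight. The only weight with positive coordinates and the same level as $\rho$ is $\rho$ itself. The weights $w\rho$ $(w\in W)$ are distinct. On weights of level zero, $W$ acts through the Weyl group of $\mathfrak g_0$, and we fix an invariant Euclidean norm $|\cdot|$ on them. We write $P^0_+$ for the set of level zero weights $\lambda$ with $\la\lambda,h_i\ra\ge0$ for all $i\neq0$.

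\begin{definition}
Let $\cA=\Z[v,v^{-1}]$, and let $\Ud_\cA$ be Lusztig's modified integral form of the quantum group of $A$ with weight lattice $P$ \cite[Ch.~23]{Lus}. It is generated by the elements $E_i^{(k)}1_\lambda$ and $F_i^{(k)}1_\lambda$, where the $1_\lambda$ $(\lambda\in P)$ are orthogonal idempotents. We put $\Ud=\F\otimes_\cA\Ud_\cA$, with $v$ acting as $q$. We define $U^+$ in the same way from the $\cA$-algebra generated by the divided powers $E_i^{(k)}$. The \emph{Borel subalgebra} of $\Ud$ is $\Ud^{\ge0}=\bigoplus_\lambda U^+1_\lambda$.

We grade these algebras by giving $E_0$ degree $1$, $F_0$ degree $-1$, and the other $E_i$ and $F_i$ degree $0$.
\end{definition}

\begin{definition}
Modules for $\Ud$ and $\Ud^{\ge0}$ are always assumed to be the sum of their weight spaces $M_\lambda=1_\lambda M$. Let $\cC$ be the category of finite-dimensional $\Ud$-modules, and let $\cB$ be the category of all $\Ud^{\ge0}$-modules. Extension groups in $\cC$ are taken in the sense of Yoneda.
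\end{definition}

The weights of a module in $\cC$ are permuted by $W$, so they have level zero. Both categories have tensor products, with unit the trivial module $\F$. Each $V'\in\cC$ has a dual $V'^*$ such that $V'^*\otimes-$ is left adjoint to $V'\otimes-$. These functors are exact. Hence in both categories, compatibly with restriction,
\begin{equation}\label{eq:adj}
\Ext^k(V,V')\cong\Ext^k(V'^*\otimes V,\F).
\end{equation}
In the generic case, $\cC$ is the category of finite-dimensional type $1$ modules for the algebra $\U$ defined by generators and relations in \cite{Bow}; we check this in Corollary \ref{cor:serre}. Type $1$ means that the $K_i$ act semisimply with eigenvalues in $q_i^{\Z}$.

We can now state our three main theorems.

\begin{theorem}\label{thm:main}
For all $V,V'\in\cC$ and $k\ge0$, restriction gives an isomorphism
\[
\Ext^k_\cC(V,V')\longrightarrow\Ext^k_\cB(V,V').
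\]
Equivalently, the restriction functor $D^b(\cC)\to D^b(\cB)$ is fully faithful.
\end{theorem}

In the generic case, let $L(\mu)$ denote the irreducible $U_q(\mathfrak g_0)$-module of highest weight $\mu\in P^0_+$. We write $[M:L(\mu)]$ for its multiplicity in $M$, and we interpret this as $0$ if $\mu\notin P^0_+$.

\begin{theorem}\label{thm:complex}
Assume the generic case and let $V,V'\in\cC$. Then $\Ext^\bullet_\cC(V,V')$ is the cohomology of a complex with terms
\[
C^k(V,V')=\bigoplus_{\ell(w)=k}\ \bigoplus_{\mu\in P}\Hom_\F\bigl(V_\mu,V'_{\mu+\rho-w\rho}\bigr).
\]
The differentials are given by the transposed action on $V'^*\otimes V$ of elements of $U^+$ that do not depend on $V$ and $V'$. Moreover:
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{k\ge0}\dim\Ext^k_\cC(V,V')\le\dim V\,\dim V'$;
\item[(ii)] $\displaystyle\dim\Ext^k_\cC(V,V')\le\sum_{\ell(w)=k}[V'^*\otimes V:L(w\rho-\rho)]$.
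\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:euler}
Let $\F$ and $q$ be arbitrary. For $V\in\cC$ put
\[
\kappa(V)=\sum_{w\in W}(-1)^{\ell(w)}\dim V_{\rho-w\rho}.
\]
Then $\kappa$ is multiplicative on tensor products. For all $V,V'\in\cC$ the space $\bigoplus_k\Ext^k_\cC(V,V')$ is finite-dimensional, and
\[
\sum_{k\ge0}(-1)^k\dim\Ext^k_\cC(V,V')=\kappa(V)\,\kappa(V').
\]
\end{theorem}

\begin{remark}
Suppose $A$ is untwisted, with dual Coxeter number $h^\vee$. Let $\rho_0$ be the Weyl vector of $\mathfrak g_0$, and let long roots have squared length $2$. By \cite{Kos},
\[
\kappa(V)=\sum_\mu\dim V_\mu\,\exp\bigl(2\pi\sqrt{-1}\,(\mu,\rho_0)/h^\vee\bigr).
\]
Thus the Euler form depends only on the values of the two characters at one element of finite order. This resembles the description of the Euler--Poincar\'e pairing for affine Hecke algebras by elliptic elements \cite{OS}.
\end{remark}

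\section{Preliminaries}

We will need two groups of known results on the canonical basis of $\Ud_\cA$. We use Kashiwara's conventions for crystals. An \emph{$i$-string} is a connected component for the operators $\tilde e_i,\tilde f_i$, and its \emph{top} is the element with $\varepsilon_i=0$. For a subset $B$ of a crystal we put $D_iB=\{\tilde f_i^kb\mid b\in B,\ k\ge0\}\setminus\{0\}$.

Let $\Lambda,\Lambda'$ be dominant weights and let $\mu=\Lambda-\Lambda'$. Let $M(\Lambda,\Lambda')$ be the quotient of $\Ud_\cA1_\mu$ by the left ideal generated by the elements $F_i^{(k)}1_\mu$ with $k>\la\Lambda,h_i\ra$ and $E_i^{(k)}1_\mu$ with $k>\la\Lambda',h_i\ra$. This is the integral form of the tensor product of the irreducible modules of highest weight $\Lambda$ and lowest weight $-\Lambda'$. We denote their crystals by $B(\Lambda)$ and $B(-\Lambda')$, and the highest element of $B(\Lambda)$ by $u_\Lambda$.

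\begin{proposition}[{\cite[Chs.~23, 25]{Lus}, \cite[\S3]{K93}, \cite{K94}; see \cite[\S2]{K05}}]\label{prop:basis}
The following hold.
\begin{enumerate}
\item[(i)] The nonzero images of the canonical basis elements of $\Ud_\cA1_\mu$ form an $\cA$-basis $\{G(b)\}$ of $M(\Lambda,\Lambda')$, labelled by $B(\Lambda)\otimes B(-\Lambda')$. The labels in $u_\Lambda\otimes B(-\Lambda')$ are those that come from the canonical basis of the positive part. If a submodule is spanned by basis elements, then their labels form a union of connected components.

\item[(ii)] Let $M'$ be a submodule spanned by basis elements. If $G(b)\in M'$ and $\varepsilon_i(b)>0$, then $G(b)\in\sum_{k>0}F_i^{(k)}M'$.

\item[(iii)] We have $F_i^{(k)}G(b)\equiv\genfrac[]{0pt}{}{\varepsilon_i(b)+k}{k}_iG(\tilde f_i^kb)$ modulo basis elements whose labels lie on $i$-strings longer than that of $b$. Here $G(0)=0$.

\item[(iv)] If the span of $G(B)$ is stable under all $E_j^{(k)}$, then the span of $G(D_iB)$ is stable under all $E_j^{(k)}$ and under the $F_i^{(k)}$.

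\item[(v)] A set of the form $D_{i_t}\cdots D_{i_1}\{u_\Lambda\}$ meets each $i$-string of $B(\Lambda)$ in the empty set, in the top alone, or in the whole string.
\end{enumerate}
Statements (ii) and (iii) also hold with $E_i,\varphi_i,\tilde e_i$ in place of $F_i,\varepsilon_i,\tilde f_i$.
\end{proposition}

Kashiwara states these results with rational coefficients. They hold over $\cA$ because the structure constants lie in $\cA$, and because the leading coefficient in (iii) is $1$ when $\varepsilon_i(b)=0$.

Beck and Nakajima partition the canonical basis of the level zero part of $\Ud$ into \emph{cells} indexed by $P^0_+$.

\begin{definition}\label{def:S}
For a real number $c\ge0$, let $J_c$ be the span of the cells with $|\lambda|>c$, and let $S_c$ be the quotient of the level zero part of $\Ud$ by $J_c$. For $\lambda\in P^0_+$ the \emph{global Weyl module} is $\Delta(\lambda)=S_{|\lambda|}1_\lambda$. It is the specialization of Kashiwara's extremal weight module of weight $\lambda$.
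\end{definition}

\begin{proposition}[{\cite[Thm.~4.16, \S6]{BN}, \cite[\S5]{K02}; see \cite{Nak}}]\label{prop:cells}
The following hold, and all the objects involved are obtained by base change from $\cA$.
\begin{enumerate}
\item[(i)] Each $J_c$ is a graded two-sided ideal. The span in $S_c$ of the cells with $|\lambda|=c$ is, as a left module, a finite direct sum of modules $\Delta(\lambda)$ with $|\lambda|=c$. Also $S_0=\Delta(0)=\F$.

\item[(ii)] Write $\lambda=\sum_{i\ne0}m_i\varpi_i$ in terms of the level zero fundamental weights. Let $R_\lambda$ be the tensor product over $i\neq0$ of the $\F$-algebras of symmetric Laurent polynomials in $m_i$ variables. Then $R_\lambda$ acts on $\Delta(\lambda)$ by $\Ud$-module endomorphisms, and this action is graded when the variables are given suitable positive degrees. The module $\Delta(\lambda)$ has a finite $R_\lambda$-basis of weight vectors.

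\item[(iii)] The weight space $\Delta(\lambda)_\lambda$ has rank one over $R_\lambda$. Each weight of $\Delta(\lambda)$ outside $W\lambda$ has norm less than $|\lambda|$.

\item[(iv)] An extremal crystal element in the cell of $\lambda$ has its weight in $W\lambda$.
\end{enumerate}
\end{proposition}

In (iv), an element is \emph{extremal} if every element of its $W$-orbit is an end of its $i$-string for all $i$. Recall that $r_i$ acts by reversing each $i$-string.

By (i), $S_c$ has a finite filtration by global Weyl modules, in which $\Delta(0)$ occurs once, as the top quotient. In particular $S_c$ has finitely many weights, so it is a unital algebra. If $|\lambda|\le c$, then the kernel of $S_c\to S_{|\lambda|}$ is a finitely generated left ideal, so $\Delta(\lambda)$ is a finitely presented $S_c$-module.

The next lemma adapts an argument from \cite[\S6]{K02}.

\begin{lemma}\label{lem:kill}
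Let $N$ be a $\Ud$-module whose weights have level zero and norm at most $c$. Then $J_cN=0$.
\end{lemma}

\begin{proof}
Let $x\in N_\mu$. For large $\Lambda,\Lambda'$ the map $u\mapsto ux$ factors through a homomorphism $f\colon M(\Lambda,\Lambda')\to N$. Let $B'$ be the set of labels in cells with $|\lambda|>c$. These span a submodule, and we must show that $f$ vanishes on it. Suppose not, and choose $b\in B'$ with $f(G(b))\ne0$ and $|\wt b|$ maximal.

Let $b'\in B'$ satisfy $|\wt b'|=|\wt b|$, and suppose $b'$ is not an end of its $i$-string. If $\la\wt b',h_i\ra\ge0$, then the weights $\wt b'+k\alpha_i$ $(k>0)$ have larger norm, so $f(G(b'))=0$ by Proposition \ref{prop:basis}(ii). If $\la\wt b',h_i\ra\le0$, we reach the same conclusion using $E_i$.

It follows that $b$ is an end of its $i$-string. Let $b^*$ be the other end. By Proposition \ref{prop:basis}(iii), a divided power of $E_i$ or $F_i$ sends $G(b^*)$ to $G(b)$ plus terms of the same weight on longer strings. Those terms are not ends of their strings, so $f$ kills them. Hence $f(G(b^*))\neq0$, and $b^*$ satisfies the same conditions as $b$. Repeating the argument shows that $b$ is extremal. Now $|\wt b|>c$ by Proposition \ref{prop:cells}(iv), and this contradicts $f(G(b))\ne0$.
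\end{proof}

\section{Vanishing in rank one}

\begin{definition}
For a right $\Ud^{\ge0}$-module $N$ and a left $\Ud^{\ge0}$-module $M$, put $T_k(N,M)=\Tor_k^{\Ud^{\ge0}}(N,M)$. Let $\F_\xi$ denote the one-dimensional left or right module of weight $\xi$. We put
\[
H_k(M)=\Tor^{U^+}_k(\F,M),\qquad \HH_k(M)=H_k(M)_0,
\]
where $H_k(M)_\xi=T_k(\F_\xi,M)$ is the weight space of weight $\xi$.
\end{definition}

The modules $U^+1_\lambda$ are projective generators of $\cB$. Resolving $M$ by them, we find
\begin{equation}\label{eq:dual}
\Ext^k_\cB(M,\F)\cong\HH_k(M)^*.
\end{equation}
If $M$ is graded then so is $\HH_k(M)$.

For the rest of this section we fix $i\in I$. Let $U_i^+$ be the span of the $E_i^{(k)}$. Let $\Ud_i$ be the subalgebra of $\Ud$ generated by all $E_i^{(k)}1_\lambda$ and $F_i^{(k)}1_\lambda$, and put $\Ud_i^{\ge0}=\bigoplus_\lambda U_i^+1_\lambda$. A $\Ud_i$-module is \emph{integrable} if each vector is killed by $E_i^{(k)}$ and $F_i^{(k)}$ for all large $k$.

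\begin{definition}\label{def:trunc}
A \emph{truncated $i$-string} is a $\Ud_i^{\ge0}$-module of the form
\[
U_i^+1_\xi\big/\operatorname{span}\{E_i^{(k)}1_\xi\mid k\ge m\},\qquad \la\xi,h_i\ra=-m\le0.
\]
This is the Weyl module for $\Ud_i$ of dimension $m+1$, divided by its highest weight line. A module in $\cB$ is \emph{$i$-truncated} if its restriction to $\Ud_i^{\ge0}$ has a finite filtration by direct sums of truncated $i$-strings. We define the same notions for right modules using $1_\xi U_i^+$ with $\la\xi,h_i\ra=m$.
\end{definition}

\begin{lemma}\label{lem:sl2}
Let $N$ be an integrable right $\Ud_i$-module and let $Z$ be a truncated $i$-string. Then $\Tor_k^{\Ud_i^{\ge0}}(N,Z)=0$ for all $k$.
\end{lemma}

\begin{proof}
The module $N$ is a union of finite-dimensional submodules. Each finite-dimensional irreducible module is a quotient of a Weyl module, and the composition factors of the kernel have smaller highest weights. So we may assume that $N$ is a Weyl module. As a $\Ud_i^{\ge0}$-module it is then $1_\eta U_i^+/\operatorname{span}\{1_\eta E_i^{(k)}\mid k>a\}$, where $a=\la\eta,h_i\ra\ge0$.

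Let $m$ be as in Definition \ref{def:trunc}, and record each weight by its value on $h_i$. The weights of $N$ lie in $[-a,a]$ and those of $Z$ lie in $[-m,m-2]$. The module $N$ has a projective resolution whose generators have weight $a$ or weight less than $-a$. If $a\ge m$, none of these is a weight of $Z$, so tensoring the resolution with $Z$ gives zero. The module $Z$ has a projective resolution whose generators have weight $-m$ or weight at least $m$. If $a<m$, none of these is a weight of $N$, and again we get zero.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $N$ be a finite-dimensional right $\Ud$-module and let $Z\in\cB$ be $i$-truncated. Then $T_k(N,Z)=0$ for all $k$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Let $\dot P_i$ be the subalgebra generated by $\Ud_i$ and $\Ud^{\ge0}$. We prove the statement for every right $\dot P_i$-module $N$ that is integrable over $\Ud_i$. By the triangular decomposition,
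\[
\widetilde N:=N\otimes_{\Ud_i}\dot P_i\cong N\otimes_{\Ud_i^{\ge0}}\Ud^{\ge0}.
\]
The algebra $U^+$ is a free left $U_i^+$-module, by \cite[Thm.~14.3.2]{Lus}. Hence $T_k(\widetilde N,Z)=\Tor_k^{\Ud_i^{\ge0}}(N,Z)$, which is zero by Lemma \ref{lem:sl2}.

We claim that $\widetilde N$ is integrable over $\Ud_i$. Let $u\in U^+$. By the higher order Serre relations \cite[Cor.~7.1.7]{Lus}, there is a constant $e$ such that $uE_i^{(k)}\in\sum_{l\ge k-e}E_i^{(l)}U^+$ for all $k$. By the commutation relations we may also arrange that $uF_i^{(k)}1_\lambda\in\sum_{l\ge k-e}F_i^{(l)}U^+1_\lambda$. The claim follows.

The kernel $N'$ of the surjection $\widetilde N\to N$ is therefore integrable too. The long exact sequence gives $T_0(N,Z)=0$ and $T_k(N,Z)\cong T_{k-1}(N',Z)$, and we conclude by induction on $k$. To exchange left and right, apply the anti-automorphism that fixes all $E_j,F_j$ and sends $1_\lambda$ to $1_{-\lambda}$.
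\end{proof}

\section{The homology of Weyl modules}

\begin{lemma}\label{lem:kempf}
Let $M=S_c1_\mu$ with $\mu$ of level zero, and let $M^+$ be the image of $U^+1_\mu$ in $M$. Then the inclusion induces a graded isomorphism $\HH_k(M^+)\to\HH_k(M)$ for all $k$.
\end{lemma}

\begin{proof}
Since $M$ has finitely many weights, it is a quotient of $\F\otimes_\cA M(\Lambda,\Lambda')$ for large $\Lambda,\Lambda'$. The kernel is spanned by basis elements. So $M$ has a basis labelled by a union $B(M)$ of components of $B(\Lambda)\otimes B(-\Lambda')$.

Let $\sigma$ be an $i$-string of $B(\Lambda)$ with top $b_0$. The tops of the $i$-strings in $\sigma\otimes B(-\Lambda')$ are the elements $b_0\otimes b$ with $\varepsilon_i(b)\le\varphi_i(b_0)$. If the inequality is strict, then $\tilde f_i$ acts first on the left factor. If it is an equality, then $\tilde f_i$ acts on the right factor along the whole string. Thus
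\begin{equation}\label{eq:string}
\begin{gathered}
b_0\otimes B(-\Lambda')\text{ meets each $i$-string of }\sigma\otimes B(-\Lambda')\\
\text{in its top alone or in the whole string.}
\end{gathered}
\end{equation}

Choose a sequence $i_1,i_2,\dots$ in which each node occurs infinitely often, and put
\[
B_t=B(M)\cap\bigl(D_{i_t}\cdots D_{i_1}\{u_\Lambda\}\otimes B(-\Lambda')\bigr)\qquad(t\ge0).
\]
These sets increase, and their union is $B(M)$. By \eqref{eq:string} and Proposition \ref{prop:basis}(v), we have $B_t=D_{i_t}B_{t-1}$, and $B_t\setminus B_{t-1}$ is a union of $i_t$-strings with their tops removed.

Let $X_t\subseteq M$ be the span of $G(B_t)$. Then $X_0=M^+$, and each $X_t$ is a $\Ud^{\ge0}$-submodule by Proposition \ref{prop:basis}(iv). Filter $X_t/X_{t-1}$ by the lengths of the $i_t$-strings. This filtration is finite because $M$ has finitely many weights. By Proposition \ref{prop:basis}(iii), its factors are direct sums of truncated $i_t$-strings. Lemma \ref{lem:trunc}, with $N=\F$, gives $\HH_k(X_t/X_{t-1})=0$ for all $k$. The result follows since $\HH_k$ commutes with increasing unions.
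\end{proof}

\begin{theorem}\label{thm:acyclic}
The following hold.
\begin{enumerate}
\item[(i)] If $0\ne\lambda\in P^0_+$, then $\HH_k(\Delta(\lambda))=0$ for all $k\ge0$.
\item[(ii)] We have $\HH_0(\F)=\F$ and $\HH_k(\F)=0$ for $k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{lem:kempf} to $M=\Delta(\lambda)$. Both $U^+$ and $M^+$ live in nonnegative degrees, so the same is true of $\HH_k(\Delta(\lambda))$. Since $\lambda\ne0$, the ring $R_\lambda$ has a homogeneous unit of negative degree. This unit acts bijectively on $\HH_k(\Delta(\lambda))$, which must therefore be zero.

(ii) Only the case $k>0$ needs proof. The kernel of $S_c\to\F$ is filtered by modules $\Delta(\lambda)$ with $\lambda\ne0$, and the kernel of $S_c1_0\to\F$ is a direct summand of it. By (i) and Lemma \ref{lem:kempf}, for every $c$ we have graded isomorphisms
\begin{equation}\label{eq:trivial}
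\HH_k(\F)\cong\HH_k(S_c1_0)\cong\HH_k\bigl(U^+1_0/(U^+1_0\cap J_c)\bigr).
\end{equation}
Fix a degree $d$. The module on the right is graded by $Q$, and the part of $\HH_k$ of degree $d$ is the part of $H_k$ of $Q$-degree $d\delta$. By the bar complex, this part depends only on the components of the module whose $Q$-degrees lie between $0$ and $d\delta$. In these $Q$-degrees $U^+1_0$ has only finitely many canonical basis elements. For large $c$, none of them lies in $J_c$. For such $c$, the right side of \eqref{eq:trivial} agrees in degree $d$ with $\HH_k(U^+1_0)$, which is zero.
\end{proof}

\begin{corollary}\label{cor:S}
For every $S_c$-module $M$ and all $k$, restriction gives an isomorphism $\Ext^k_{S_c}(M,\F)\to\Ext^k_\cB(M,\F)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:acyclic} and \eqref{eq:dual}, $\Ext^k_\cB(S_c,\F)$ is zero for $k>0$ and one-dimensional for $k=0$. The latter space therefore equals $\Hom_{S_c}(S_c,\F)$. Hence a free resolution of $M$ over $S_c$ computes both sides.
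\end{proof}

\section{The proof of Theorem \ref{thm:main}}

Free $S_c$-modules are in general infinite-dimensional. Our next task is to replace them by modules in $\cC$.

Let $x_1,\dots,x_d$ be the elementary symmetric polynomials in all the tensor factors of $R_\lambda$, so that $d=d(\lambda)=\sum_im_i$. Then $R_\lambda$ is the polynomial ring in $x_1,\dots,x_d$ with some of these variables inverted.

\begin{definition}
A \emph{Weyl quotient} is a module of the form
\[
Z=\Delta(\lambda)\big/\bigl(p_1(x_1),\dots,p_j(x_j)\bigr)\Delta(\lambda)\qquad(0\le j\le d),
\]
where $p_1,\dots,p_j$ are nonzero polynomials in one variable. We call $d-j$ the \emph{defect} of this presentation. A \emph{local Weyl module} is a module $\Delta(\lambda)/\mathfrak m\Delta(\lambda)$ with $\mathfrak m$ a maximal ideal of $R_\lambda$. It is a Weyl quotient of defect zero.
\end{definition}

\begin{lemma}\label{lem:quot}
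Let $Z$ be a Weyl quotient as above, and let $c\ge|\lambda|$.
\begin{enumerate}
\item[(i)] $Z$ is a finitely presented $S_c$-module, and it is finite-dimensional if $j=d$.
\item[(ii)] If $j<d$, then $p(x_{j+1})$ is injective on $Z$ for every nonzero polynomial $p$.
\item[(iii)] $\HH_k(Z)=0$ for $k>0$. If $\lambda\neq0$, then also $\HH_0(Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because $\Delta(\lambda)$ is finitely presented over $S_c$ and free of finite rank over $R_\lambda$. For $\lambda=0$, part (iii) is Theorem \ref{thm:acyclic}(ii). For $\lambda\ne0$ it follows from Theorem \ref{thm:acyclic}(i) by induction on $j$, using the short exact sequences provided by (ii).
\end{proof}

\begin{lemma}\label{lem:cover}
Every $M\in\cC$ is a quotient of a module $N\in\cC$ with $\HH_k(N)=0$ for all $k>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kill}, $M$ is a module for some $S=S_c$. Consider surjections of $S$-modules $f\colon N\to M$, where $N$ is given with a finite filtration by Weyl quotients of modules $\Delta(\lambda)$ with $|\lambda|\le c$. A free module of finite rank provides one. Choose one for which the sum of the defects is minimal. By Lemma \ref{lem:quot} it is enough to show that this sum is zero.

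Suppose it is not, and let $Z=N''/N'$ be the lowest factor of positive defect. Then $N'$ is finite-dimensional. Let $x=x_{j+1}$, viewed as an endomorphism of $Z$. Since $Z$ is finitely presented, the spaces $\Ext^1_S(Z,N')$ and $\Hom_S(Z,M)$ are finite-dimensional, and $x$ acts on both.

Some nonzero polynomial $p(x)$ therefore kills the class of $N''$ in $\Ext^1_S(Z,N')$. This means that $p(x)\colon Z\to Z$ lifts to a homomorphism $\sigma\colon Z\to N''$. Likewise some nonzero polynomial $p'(x)$ kills $f\sigma\in\Hom_S(Z,M)$. Replacing $p$ by $pp'$ and $\sigma$ by $\sigma p'(x)$, we may assume that $f\sigma=0$.

By Lemma \ref{lem:quot}(ii) we have $\sigma(Z)\cap N'=0$. So $N/\sigma(Z)$ has a filtration with the same factors as $N$, except that $Z$ is replaced by $Z/p(x)Z$. The map $f$ factors through $N/\sigma(Z)$, and the sum of the defects has dropped by one. This contradicts minimality.
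\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By \eqref{eq:adj} it suffices to show that
\[
\theta^k_M\colon\Ext^k_\cC(M,\F)\to\Ext^k_\cB(M,\F)
\]
is bijective for all $M\in\cC$. For $k=0$ this follows from Lemma \ref{lem:kill} and Corollary \ref{cor:S}. Let $k>0$ and assume the result in degree $k-1$.

Take an exact sequence $0\to M'\to N\to M\to0$ in $\cC$ with $N$ as in Lemma \ref{lem:cover}. By \eqref{eq:dual}, the connecting map $\Ext^{k-1}_\cB(M',\F)\to\Ext^k_\cB(M,\F)$ is onto. Since $\theta^{k-1}_{M'}$ is onto, so is $\theta^k_M$.

Now suppose $\theta^k_M(y)=0$. A Yoneda class of positive degree is killed by pulling back along some surjection in $\cC$, namely the last map of an exact sequence representing it. Applying Lemma \ref{lem:cover} to the source of this surjection, we may choose $N$ so that $y$ pulls back to zero on $N$. Then $y$ is the image of some $y'\in\Ext^{k-1}_\cC(M',\F)$. Since $\theta^k_M(y)=0$, the class $\theta^{k-1}_{M'}(y')$ is restricted from $N$. By the induction hypothesis, $y'$ is itself restricted from $N$. Hence $y=0$.

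The statement about derived categories follows because the objects of $\cC$ generate $D^b(\cC)$ as a triangulated category.
\end{proof}

As a first application we compute all self-extension groups of the local Weyl modules.

\begin{corollary}\label{cor:weyl}
The following hold.
\begin{enumerate}
\item[(i)] If the weights of $V,V'\in\cC$ have norm at most $c$, then $\Ext^k_\cC(V,V')\cong\Ext^k_{S_c}(V,V')$ for all $k$.
\item[(ii)] If $V=\Delta(\lambda)/\mathfrak m\Delta(\lambda)$ is a local Weyl module, then $\dim\Ext^k_\cC(V,V)=\binom{d(\lambda)}{k}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $c'$ be the least norm of an element of $P^0_+$ that exceeds $c$. By Proposition \ref{prop:cells}(i), the kernel of $S_{c'}\to S_c$ is a direct sum of projective modules $S_{c'}1_\mu$ with $|\mu|=c'$. These have no nonzero maps to an $S_c$-module $Y$. Hence $\Ext^k_{S_{c'}}(S_c,Y)=0$ for $k>0$, and extension groups between $S_c$-modules do not change when $c$ is increased. They therefore equal the Yoneda groups in the category $\cS$ of modules killed by some $J_c$ and having level zero.

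By Lemma \ref{lem:kill}, $\cS$ is stable under tensoring with modules in $\cC$, so \eqref{eq:adj} holds in $\cS$. Now Corollary \ref{cor:S} gives $\Ext^k_\cS(V,V')\cong\Ext^k_\cB(V,V')$, and we apply Theorem \ref{thm:main}.

(ii) Take $c=|\lambda|$, so that $\Delta(\lambda)$ is projective. The Koszul complex of $\mathfrak m$ resolves $V$ by the modules $\Delta(\lambda)\otimes\bigwedge^k\F^{d(\lambda)}$. The space $\Hom_{S_c}(\Delta(\lambda),V)=V_\lambda$ is spanned by the quotient map, which is killed by $\mathfrak m$. So all differentials vanish when we apply $\Hom_{S_c}(-,V)$.
\end{proof}

\section{The proofs of Theorems \ref{thm:complex} and \ref{thm:euler}}

Until the proof of Theorem \ref{thm:euler} we assume the generic case. The first step follows Demazure's proof of Bott's theorem \cite{Dem}. We set $H_k=0$ for $k<0$.

\begin{proposition}\label{prop:bott}
Let $M\in\cC$. Then
\[
H_k(M)_{\rho-w\rho}\cong\HH_{k-\ell(w)}(M)\qquad(w\in W),
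\]
and all other weight spaces of $H_k(M)$ are zero.
\end{proposition}

\begin{proof}
Let $\xi$ be a weight with $m=\la\rho-\xi,h_i\ra\ge0$, and put $\eta=\xi+m\alpha_i$. Then $\rho-\eta=r_i(\rho-\xi)$ and $\la\eta,h_i\ra=m+1$. Let $Z$ be the right truncated $i$-string generated in weight $\eta$, with $E_j$ acting as zero for $j\ne i$. Its weights are $\eta,\eta-\alpha_i,\dots,\xi$. By Lemma \ref{lem:trunc}, $T_k(Z,M)=0$ for all $k$.

If $m=0$ then $Z=\F_\xi$, so $H_k(M)_\xi=0$ for all $k$. If $m>0$, then $Z$ has the submodule $\F_\xi$ and the quotient $\F_\eta$. Since no quantum integer vanishes, the subquotient between them is the truncated $i$-string generated in weight $\eta-\alpha_i$. Lemma \ref{lem:trunc} applies to it as well. The long exact sequences now give
\begin{equation}\label{eq:bott}
H_{k+1}(M)_\eta\cong H_k(M)_\xi\qquad(k\in\Z).
\end{equation}

Every weight $\zeta$ of $H_k(M)$ has level zero. Write $\rho-\zeta=w\nu$ with $\nu$ dominant and $\ell(w)$ minimal. Applying \eqref{eq:bott} along a reduced word gives $H_k(M)_\zeta\cong H_{k-\ell(w)}(M)_{\rho-\nu}$. This is zero if some coordinate of $\nu$ is zero. Otherwise $\nu=\rho$, since the two weights have the same level.
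\end{proof}

The next result is the quantum form of the theorem of Garland and Lepowsky \cite{GL}. For related results see \cite{HK} and \cite{Tan}.

\begin{corollary}\label{cor:serre}
The space $H_k(\F)$ has a basis with one element of $Q$-degree $\rho-w\rho$ for each $w$ of length $k$. The quantum Serre relations are defining relations for $U^+$. Consequently $\cC$ is the category of finite-dimensional type $1$ modules for the algebra $\U$ of \cite{Bow}.
\end{corollary}

\begin{proof}
For $M=\F$ the isomorphism \eqref{eq:bott} shifts $Q$-degrees by $m\alpha_i$. So the first statement follows from Proposition \ref{prop:bott} and Theorem \ref{thm:acyclic}(ii).

The $E_i$ generate $U^+$, and a minimal set of homogeneous relations corresponds to a basis of $H_2(\F)$. Thus there is one relation in each degree $\rho-r_ir_j\rho=(1-A_{ij})\alpha_i+\alpha_j$ $(i\ne j)$. None of these degrees lies strictly below another. Hence the ideal of relations is one-dimensional in each of them, and is spanned there by the Serre element. The same holds for the negative part. The last statement now follows from the triangular decomposition of $\Ud$.
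\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:complex}]
Put $M=V'^*\otimes V$. By Theorem \ref{thm:main}, \eqref{eq:adj} and \eqref{eq:dual},
\begin{equation}\label{eq:ext}
\Ext^k_\cC(V,V')\cong\HH_k(M)^*.
\end{equation}
Fix a minimal $Q$-graded free resolution of the right $U^+$-module $\F$. By Corollary \ref{cor:serre}, its $k$th term has one generator of degree $\rho-w\rho$ for each $w$ of length $k$. Its differential is a matrix of elements $d_{w',w}\in U^+$ of degree $w'\rho-w\rho$, where $\ell(w')=\ell(w)-1$. Tensoring with $M$ and taking weight zero, we see that $\HH_\bullet(M)$ is the homology of the complex
\[
C_k(M)=\bigoplus_{\ell(w)=k}M_{w\rho-\rho},
\]
with differential $(d_{w',w})$. Its dual is $C^\bullet(V,V')$. Since the weights $w\rho-\rho$ are distinct, this complex has total dimension at most $\dim M$. This proves (i).

For (ii), filter $C_\bullet(M)$ by the coefficient of $\alpha_0$ in $\rho-w\rho$. The associated graded complex is $C_\bullet(M^\flat)$, where $M^\flat\in\cB$ is obtained from $M$ by letting $E_0$ act as zero. Hence there is a spectral sequence from $\HH_\bullet(M^\flat)$ to $\HH_\bullet(M)$, and $\dim\HH_k(M)\le\dim\HH_k(M^\flat)$.

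The module $M^\flat$ is a direct sum of modules $L(\mu)$. Consider the chain of Demazure submodules of $L(\mu)$ along a reduced word for the longest element of the finite Weyl group. It begins with the highest weight line $\F_\mu$ and ends with $L(\mu)$. Statements (iii)--(v) of Proposition \ref{prop:basis} hold for $L(\mu)$ too \cite{K93}. As in Lemma \ref{lem:kempf}, each successive quotient is therefore $i$-truncated for some $i\neq0$. By Lemma \ref{lem:trunc}, $\HH_k(L(\mu))\cong\HH_k(\F_\mu)$. This space is one-dimensional if $\mu=w\rho-\rho$ with $\ell(w)=k$, and zero otherwise. This proves (ii).
\end{proof}

\begin{remark}
Suppose that $V\in\cC$ remains irreducible over $U_q(\mathfrak g_0)$, say $V=L(\mu)$. The evaluation modules of type $A$ are examples. The spectral sequence above then has total dimension at most one. So $\Ext^k_\cC(V,\F)=\F$ if $\mu=w\rho-\rho$ with $\ell(w)=k$, and it is zero otherwise. For $\widehat{\mathfrak{sl}}_2$, an evaluation module $V$ of dimension $2k+1$ has $\Ext^k_\cC(V,\F)=\F$. Thus the bound in Theorem \ref{thm:complex}(ii) is attained, with both sides nonzero, in every degree.
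\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{thm:euler}]
We return to arbitrary $\F$ and $q$, and we first consider $\kappa$. Let $D$ be the formal sum $\sum_w(-1)^{\ell(w)}e^{w\rho}$. For $M\in\cC$, the product $(\ch M)D$ is anti-invariant under $W$ and is supported on the level of $\rho$. The only regular orbit of this level is $W\rho$. Comparing coefficients of $e^\rho$ gives $(\ch M)D=\kappa(M)D$. Hence $\kappa$ is multiplicative.

On weights of level zero, $-1$ is the product of an element of $W$ and an automorphism of the affine Dynkin diagram. Diagram automorphisms preserve $\rho$ and $\ell$, so $\kappa(M^*)=\kappa(M)$.

The isomorphism \eqref{eq:ext} holds for all $\F$ and $q$. It therefore remains to show that for each $M\in\cC$ the space $\HH_\bullet(M)$ is finite-dimensional, with Euler characteristic $\kappa(M)$. If this holds for two terms of a short exact sequence, then it holds for the third.

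In the generic case it holds for all $M$, because $C_\bullet(M)$ has Euler characteristic $\kappa(M^*)$. By Lemma \ref{lem:quot}(iii) it follows that, in the generic case, $\kappa$ vanishes on local Weyl modules with $\lambda\ne0$. The characters of these modules do not depend on $\F$ or $q$, by Proposition \ref{prop:cells}(ii). Using Lemma \ref{lem:quot}(iii) again, together with $\kappa(\F)=1$, we obtain the statement for all local Weyl modules and all $\F$ and $q$.

We finish by induction on the largest norm $c$ of a weight of $M$. We may assume that $M$ is irreducible. Choose a weight $\lambda\in P^0_+$ of $M$ with $|\lambda|=c$. By Lemma \ref{lem:kill}, $\Hom_{\Ud}(\Delta(\lambda),M)=M_\lambda\ne0$. A common eigenvector for $R_\lambda$ in this space gives a surjection from a local Weyl module onto $M$. By Proposition \ref{prop:cells}(iii), all weights of the kernel have norm less than $c$. The induction hypothesis applies to the kernel, and the proof is complete.
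\end{proof}

\section{Extensions of irreducible $\U^{\ge0}$-modules}

We assume the generic case and return to the algebra $\U^{\ge0}$ of \cite{Bow}. It is generated by $U^+$ and the Laurent polynomial ring $U^0=\F[K_i^{\pm1}\mid i\in I]$. In this section extension groups are taken among \emph{all} $\U^{\ge0}$-modules, so the $K_i$ need not act semisimply.

For $a\in(\F^\times)^I$, let $\F(a)$ be the one-dimensional module on which $K_i$ acts as $a_i$ and $E_i$ acts as zero. By Bowman's theorem, each finite-dimensional irreducible $\U^{\ge0}$-module has the form $V\otimes\F(a)$, where $a$ is its type and $V\in\cC$ is irreducible. Tensoring with $\F(a)$ is an equivalence of categories. So the following theorem covers every pair of finite-dimensional irreducible $\U^{\ge0}$-modules.

\begin{theorem}\label{thm:borel}
Let $V,V'\in\cC$ and $a\in(\F^\times)^I$.
\begin{enumerate}
\item[(i)] Suppose there is $w\in W$ with $a_i=q_i^{\la\rho-w\rho,h_i\ra}$ for all $i$. Then $w$ is unique, and
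\[
\Ext^k_{\U^{\ge0}}\bigl(V,V'\otimes\F(a)\bigr)\cong
\bigoplus_{j=0}^n{\textstyle\bigwedge^j}\,\F^n\otimes\Ext_\cC^{\,k-j-\ell(w)}(V,V').
\]
\item[(ii)] If there is no such $w$, then these extension groups vanish for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness holds because the weights $w\rho$ are distinct and $q$ is not a root of unity. Put $M=V'^*\otimes V$. As in \eqref{eq:adj}, we must compute the cohomology of
\[
\mathrm{RHom}_{\U^{\ge0}}\bigl(M,\F(a)\bigr)\cong
\mathrm{RHom}_{U^0}\bigl(U^0\otimes^{L}_{\U^{\ge0}}M,\ \F(a)\bigr).
\]
Let $X_\bullet\to M$ be a projective resolution in $\cB$. Its terms are free over $U^+$. Since $\U^{\ge0}=U^+\otimes U^0$, the derived tensor product is represented by $\F\otimes_{U^+}X_\bullet$. This is a complex of semisimple $U^0$-modules, so it is quasi-isomorphic to its homology $H_\bullet(M)$.

Between one-dimensional $U^0$-modules, $\Ext^j$ is $\bigwedge^j\F^n$ if the modules are isomorphic and zero otherwise. The theorem now follows from Proposition \ref{prop:bott} and \eqref{eq:ext}.
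\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BN} J.~Beck and H.~Nakajima, Crystal bases and two-sided cells of quantum affine algebras, \emph{Duke Math. J.} 123 (2004).

\bibitem{BT} G.~Benkart and P.~Terwilliger, Irreducible modules for the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$ and its Borel subalgebra, \emph{J. Algebra} 282 (2004).

\bibitem{BDMN} B.~Boe, C.~Drupieski, T.~Macedo and D.~Nakano, Extensions for generalized current algebras, arXiv:1511.00024.

\bibitem{Bow} J.~Bowman, Irreducible modules for the quantum affine algebra $\U$ and its Borel subalgebra $\U^{\ge0}$, \emph{J. Algebra} 316 (2007).

\bibitem{CI} V.~Chari and B.~Ion, BGG reciprocity for current algebras, \emph{Compos. Math.} 151 (2015).

\bibitem{CM} V.~Chari and A.~Moura, Characters and blocks for finite-dimensional representations of quantum affine algebras, \emph{Int. Math. Res. Not.} (2005).

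\bibitem{CMY} V.~Chari, A.~Moura and C.~Young, Prime representations from a homological perspective, \emph{Math. Z.} 274 (2013).

\bibitem{CPSK} E.~Cline, B.~Parshall, L.~Scott and W.~van der Kallen, Rational and generic cohomology, \emph{Invent. Math.} 39 (1977).

\bibitem{Cui} W.~Cui, Affine cellularity of BLN algebras, \emph{J. Algebra} 441 (2015).

\bibitem{Dem} M.~Demazure, A very simple proof of Bott's theorem, \emph{Invent. Math.} 33 (1976).

\bibitem{EM} P.~Etingof and A.~Moura, Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras, \emph{Represent. Theory} 7 (2003).

\bibitem{Fuj} R.~Fujita, Affine highest weight categories and quantum affine Schur--Weyl duality of Dynkin quiver types, arXiv:1710.11288.

\bibitem{GL} H.~Garland and J.~Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, \emph{Invent. Math.} 34 (1976).

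\bibitem{HK} I.~Heckenberger and S.~Kolb, On the Bernstein--Gelfand--Gelfand resolution for Kac--Moody algebras and quantized enveloping algebras, \emph{Transform. Groups} 12 (2007).

\bibitem{HJ} D.~Hernandez and M.~Jimbo, Asymptotic representations and Drinfeld rational fractions, \emph{Compos. Math.} 148 (2012).

\bibitem{K93} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993).

\bibitem{K94} M.~Kashiwara, Crystal bases of modified quantized enveloping algebra, \emph{Duke Math. J.} 73 (1994).

\bibitem{K02} M.~Kashiwara, On level-zero representations of quantized affine algebras, \emph{Duke Math. J.} 112 (2002).

\bibitem{K05} M.~Kashiwara, Level zero fundamental representations over quantized affine algebras and Demazure modules, \emph{Publ. Res. Inst. Math. Sci.} 41 (2005).

\bibitem{Kato} S.~Kato, Demazure character formula for semi-infinite flag varieties, \emph{Math. Ann.} 371 (2018).

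\bibitem{Kod} R.~Kodera, Extensions between finite-dimensional simple modules over a generalized current Lie algebra, \emph{Transform. Groups} 15 (2010).

\bibitem{Kos} B.~Kostant, On Macdonald's $\eta$-function formula, the Laplacian and generalized exponents, \emph{Adv. Math.} 20 (1976).

\bibitem{Lus} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, Boston, 1993.

\bibitem{Nak} H.~Nakajima, Affine cellularity of quantum affine algebras, arXiv:1406.1298.

\bibitem{OS} E.~Opdam and M.~Solleveld, Homological algebra for affine Hecke algebras, \emph{Adv. Math.} 220 (2009).

\bibitem{RH} S.~Ryom-Hansen, A $q$-analogue of Kempf's vanishing theorem, \emph{Mosc. Math. J.} 3 (2003).

\bibitem{Tan} T.~Tanisaki, Characters of integrable highest weight modules over a quantum group, arXiv:1506.00826.

\bibitem{Tel} C.~Teleman, Lie algebra cohomology and the fusion rules, \emph{Comm. Math. Phys.} 173 (1995).

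\bibitem{Woo} D.~Woodcock, Schur algebras and global bases: new proofs of old vanishing theorems, \emph{J. Algebra} 191 (1997).

\end{thebibliography}

\end{document}
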